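\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\qP}{\mathrm{qP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}

\begin{document}

\title[The quasi-Poisson property for Boalch algebras]{A short proof of the quasi-Poisson property for Boalch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch's colored multiplicative quiver varieties arise by reduction from the representation spaces of certain noncommutative algebras, called Boalch algebras. Fairon and Fern\'andez conjectured that these are Hamiltonian double quasi-Poisson algebras, and established this for the monochromatic triangle by a long case analysis. In this article we give a short proof of their theorem. The moment map identity is obtained by differentiating a Gauss decomposition, and a degree argument shows that it forces the quasi-Poisson property. The proof does not depend on the number of vertices, and a small modification yields the conjecture for every colored quiver.
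\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Kontsevich and Rosenberg \cite{KR}, one tries to trace a geometric structure on a family of representation spaces back to a single structure on the algebra being represented. For quasi-Poisson geometry, the appropriate notion is that of a \emph{Hamiltonian double quasi-Poisson algebra}, due to Van den Bergh \cite{VdB}. He used it to construct Poisson brackets on the multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBS}. The notion involves two axioms: a moment map identity, which is linear in the bracket, and a modified Jacobi identity, which is quadratic and usually much harder to check. We show that, for the brackets on Boalch algebras considered here, the first axiom implies the second.

\subsection{Previous results}

\subsubsection{Colored quivers and Boalch algebras}
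Building on his work on wild character varieties \cite{B14}, Boalch \cite{B15} attached multiplicative quiver varieties and \emph{fission algebras} to colored quivers. Each color contributes one relation
\[
v_-v_+=w_+\gamma w_-
\]
between unitriangular matrices $v_\pm,w_\pm$ and an invertible diagonal matrix $\gamma$. The algebra $\Bc(\Upsilon)$ defined by these relations was named the \emph{Boalch algebra} of the colored quiver $\Upsilon$ in \cite{FF}.

\subsubsection{The theorem of Fairon and Fern\'andez}
Fairon and Fern\'andez conjectured that $\Bc(\Upsilon)$ is always a Hamiltonian double quasi-Poisson algebra, and reduced the question to quivers with one color. For the interval, the statement comes down to Van den Bergh's result. Their main theorem \cite[Theorem 4.5]{FF} treats the triangle $\Delta$: an explicit double bracket on $\Bc(\Delta)$, recalled in \eqref{eq:table}, is quasi-Poisson with moment map $\gamma$. They check the moment map identity arrow by arrow, using a table of the brackets that involve the entries of $w_\pm$. For the quasi-Poisson property, they sort the triples of arrows into fifteen cases and verify the conditions produced by each. We are not aware of another proof, or of a proof of the conjecture for a larger complete graph.

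\subsubsection{Brackets determined by their moment maps}
The idea that a bracket on a completed free algebra can be recovered from its moment map is not new. It appears in the theory of nondegenerate Fox pairings of Massuyeau and Turaev \cite{MT}, and in a uniqueness theorem of Naef \cite{N}. These works use it to compare brackets. Our Lemma \ref{lem:rigid} is an elementary statement of the same kind, which we apply to the error term in the modified Jacobi identity.

\subsection{Main results}

\subsubsection{The monochromatic triangle}
We reprove \cite[Theorem 4.5]{FF}, for the same bracket, as the case $n=3$ of a statement about the complete graph on $n$ vertices (Theorem \ref{thm:complete} and Corollary \ref{cor:triangle}). There are three steps.
\begin{enumerate}
\item[(i)] For each arrow $a$, the derivation $\lr{a,-}$ sends $v_-v_+$ to $Uv_-v_++v_-v_+L$, with $U$ upper and $L$ lower triangular. Taking a diagonal part gives the moment map identity.
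\item[(ii)] In any algebra, the moment map identity implies the quasi-Poisson identity for the triples whose last entry is the moment map (Lemma \ref{lem:Jacobi}).
\item[(iii)] As a power series in the arrows, $\gamma=1+\sum\pm v_{ij}v_{ji}+\cdots$. It follows that a derivation with values in a completed tensor square or cube is zero as soon as it kills $\gamma$ (Lemma \ref{lem:rigid}). Hence (ii) extends to all triples.
\end{enumerate}
We never compute the triple bracket of three arrows, or a bracket involving $w_\pm$. The argument uses no result of \cite{FF}, and it needs only the basic formalism of \cite{VdB}.

\subsubsection{The Conjecture}
Steps (ii) and (iii) apply to every monochromatic quiver, and step (i) has a version for block matrices. This proves the conjecture of Fairon and Fern\'andez in general (Theorem \ref{thm:mono} and Corollary \ref{cor:conj}). We also find that, in the monochromatic case, ours is the only bracket with moment map $\gamma$ that is polynomial in the arrows.

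\medskip
\noindent\textbf{Layout of the article.}
Sections \ref{sec:nc} and \ref{sec:Boalch} contain the definitions and a lemma on derivations of Boalch algebras. In Section \ref{sec:complete} we construct the bracket, carry out step (i) and specialize to the triangle. Steps (ii) and (iii) occupy Section \ref{sec:qP}. Section \ref{sec:general}, which is not needed for the triangle, deals with arbitrary colored quivers.

\medskip
\noindent\textbf{Comment on the field.}
The base field $\kk$ has characteristic zero, and $\otimes=\otimes_\kk$. Up to and including Theorem \ref{thm:mono}, we only use that $2$ is invertible.

\section{Noncommutative quasi-Poisson geometry}\label{sec:nc}

The notions in this section are from \cite{VdB}, with the conventions of \cite{FF}.

\subsection{Double and triple brackets}
Let $A$ be an algebra over $B=\bigoplus_{s\in I}\kk e_s$, where the $e_s$ are finitely many orthogonal idempotents with sum $1$. \emph{All derivations are assumed to vanish on $B$.} We give $A^{\otimes r}$ the outer bimodule structure
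\[
a(u_1\otimes\dots\otimes u_r)b=au_1\otimes\dots\otimes u_rb .
\]
On $A\otimes A$ it commutes with the inner structure $a*(u_1\otimes u_2)*b=u_1b\otimes au_2$, and the flip $\tau$ exchanges the two. We also put $\sigma(u_1\otimes u_2\otimes u_3)=u_3\otimes u_1\otimes u_2$.

A \emph{biderivation} is a bilinear map $\lr{-,-}\colon A\times A\to A\otimes A$ which is a derivation in its second argument for the outer structure, and in its first argument for the inner structure. It is a \emph{double bracket} if it is antisymmetric, meaning that the biderivation $\lr{a,b}+\tau\lr{b,a}$ vanishes.

A \emph{triple bracket} is a trilinear map $J\colon A^{3}\to A^{\otimes3}$ which is a derivation in its last argument and satisfies $J(a,b,c)=\sigma J(b,c,a)$. We need two standard examples \cite[\S2.3, \S5.1]{VdB}. The first is attached to a double bracket:
\begin{equation}\label{eq:triple}
\lr{a,b,c}=\lr{a,\lr{b,c}}_L+\sigma\lr{b,\lr{c,a}}_L+\sigma^2\lr{c,\lr{a,b}}_L ,
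\end{equation}
where $\lr{a,u_1\otimes u_2}_L=\lr{a,u_1}\otimes u_2$. The second is
\begin{equation}\label{eq:qP}
\lr{a,b,c}_{\qP}=\frac14\sum_{s\in I}T_{a,b}\big(ce_s\otimes e_s\otimes e_s-e_s\otimes e_s\otimes e_sc\big),
\end{equation}
where $T_{a,b}$ is the linear map
\[
T_{a,b}(x\otimes y\otimes z)=xa\otimes yb\otimes z-xa\otimes y\otimes bz-x\otimes ayb\otimes z+x\otimes ay\otimes bz .
\]

\subsection{Hamiltonian double quasi-Poisson algebras}

\begin{defn}[\cite{VdB}]
A double bracket is \emph{quasi-Poisson} if \eqref{eq:triple} equals \eqref{eq:qP} for all $a,b,c\in A$. Suppose in addition that $\Phi=\sum_s\Phi_s$, with $\Phi_s\in e_sAe_s$, is invertible and satisfies
\begin{equation}\label{eq:moment-s}
\lr{\Phi_s,a}=\tfrac12\big(ae_s\otimes\Phi_s-e_s\otimes\Phi_sa+a\Phi_s\otimes e_s-\Phi_s\otimes e_sa\big)
\end{equation}
for all $a\in A$ and $s\in I$. Then $(A,\lr{-,-},\Phi)$ is a \emph{Hamiltonian double quasi-Poisson algebra}, with \emph{multiplicative moment map} $\Phi$.
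\end{defn}

By antisymmetry, the identities \eqref{eq:moment-s} are together equivalent to
\begin{equation}\label{eq:moment}
\lr{a,\Phi}=\xi_a\Phi+\Phi\xi_a,\qquad\text{where}\quad
\xi_a:=\frac12\sum_{s\in I}\big(e_sa\otimes e_s-e_s\otimes ae_s\big).
\end{equation}
Both sides of \eqref{eq:moment} are derivations in $a$ for the inner structure, because $\xi_a=E*a-a*E$ with $E=\frac12\sum_se_s\otimes e_s$.

\section{Boalch algebras and the Conjecture}\label{sec:Boalch}

\subsection{Colored quivers and Boalch algebras}
A \emph{monochromatic quiver} $\Upsilon$ is given by a partition of $I=\{1,\dots,n\}$ into intervals, called parts. It has one arrow $v_{ij}\colon j\to i$ for each pair $i<j$ lying in different parts. Its double $\overline\Upsilon$ also has the opposite arrows $v_{ji}$. From now on, an \emph{arrow} means an arrow of $\overline\Upsilon$. Paths are read from right to left, so that $v_{ij}=e_iv_{ij}e_j$, and we set $v_{ij}=0$ if $i\neq j$ lie in the same part.

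\begin{defn}[\cite{B15,FF}]
The \emph{Boalch algebra} $\Bc(\Upsilon)$ is the $B$-algebra generated by the arrows, by elements $w_{ij}=e_iw_{ij}e_j$ for all $i\neq j$, and by elements $\gamma_i^{\pm1}=e_i\gamma_i^{\pm1}e_i$, subject to $\gamma_i\gamma_i^{-1}=e_i=\gamma_i^{-1}\gamma_i$ and
\begin{equation}\label{eq:Gauss}
v_-v_+=w_+\gamma w_- .
\end{equation}
Here $v_+=1+\sum_{i<j}v_{ij}$ and $v_-=1+\sum_{i>j}v_{ij}$, the elements $w_\pm$ are formed from the $w_{ij}$ in the same way, and $\gamma=\sum_i\gamma_i$.
\end{defn}

A \emph{colored quiver} $\Upsilon$ is a union of monochromatic quivers $\Upsilon_c$, which may share vertices but not arrows. Its Boalch algebra has the above generators and relations for each color $c$. We write $\gamma_{c,s}$ for the loop of color $c$ at the vertex $s$, and we fix an order on the colors present at each vertex.

\begin{conj}[{\cite[Conjecture 3.10]{FF}}]\label{conj}
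For every colored quiver $\Upsilon$, there is a double quasi-Poisson bracket on $\Bc(\Upsilon)$ with a multiplicative moment map whose components are the ordered products $\Phi_s=\prod_c\gamma_{c,s}$.
\end{conj}

Until \S\ref{ss:fusion}, the quiver $\Upsilon$ is monochromatic, $A=\Bc(\Upsilon)$, and $R=\kk\overline\Upsilon$ is the path algebra. We call a biderivation on $A$ \emph{polynomial} if its values on pairs of arrows lie in the image of $R\otimes R$.

\subsection{Derivations of Boalch algebras}
We regard an element $Z$ of a $B$-bimodule as a matrix with entries $Z_{kl}=e_kZe_l$, and we write
\[
Z=Z^-+Z^0+Z^+
\]
for its decomposition into strictly lower triangular ($k>l$), diagonal, and strictly upper triangular ($k<l$) parts. The elements $w_\pm$ are unitriangular, so they have unitriangular inverses. Part (i) of the next lemma is an infinitesimal form of the uniqueness of the Gauss decomposition; compare \cite[Proposition 5.3]{B15} and \cite[Lemma 3.6]{FF}.

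\begin{lem}\label{lem:der}
Let $N$ be an $A$-bimodule.
\begin{enumerate}
\item[\textup{(i)}] Any choice of values $\partial(v_{ij})\in e_iNe_j$ on the arrows extends uniquely to a derivation $\partial\colon A\to N$.
\item[\textup{(ii)}] If $\partial(v_-v_+)=Uv_-v_++v_-v_+L$, with $U\in N$ upper triangular and $L\in N$ lower triangular, then $\partial(\gamma)=U^0\gamma+\gamma L^0$.
\item[\textup{(iii)}] Given a derivation $\partial_a\colon A\to Ae_j\otimes e_iA$ for each arrow $a=v_{ij}$, there is a unique biderivation such that $\lr{a,-}=\partial_a$ for all arrows $a$.
\end{enumerate}
\end{lem}

\begin{proof}
To extend $\partial$, we must choose $\partial(w_+)$ strictly upper triangular, $\partial(\gamma)$ diagonal and $\partial(w_-)$ strictly lower triangular; the value on $\gamma^{-1}$ is then forced. The only constraint is the derivative of \eqref{eq:Gauss}, which reads
\begin{equation}\label{eq:dGauss}
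w_+^{-1}\,\partial(v_-v_+)\,w_-^{-1}=w_+^{-1}\partial(w_+)\gamma+\partial(\gamma)+\gamma\,\partial(w_-)w_-^{-1}.
\end{equation}
The left-hand side is prescribed. The three terms on the right are strictly upper triangular, diagonal and strictly lower triangular, so there is exactly one solution. This proves (i).

In (ii), the left-hand side of \eqref{eq:dGauss} equals $(w_+^{-1}Uw_+)\gamma+\gamma(w_-Lw_-^{-1})$, whose diagonal part is $U^0\gamma+\gamma L^0$. For (iii), apply (i) to the space $N$ of derivations $A\to A\otimes A$, viewed as a bimodule through the inner structure.
\end{proof}

Applying (i) to one argument at a time, we see that a biderivation or a triple bracket on $A$ is determined by its values on arrows.

\section{Complete graphs and the monochromatic triangle}\label{sec:complete}

In this section $\Upsilon=K_n$ is the monochromatic quiver whose $n$ parts are singletons, so that $v_{ij}$ is an arrow for all $i\ne j$.

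\subsection{The bracket on a complete graph}
Fix an arrow $a=v_{ij}$. It is an entry of $v_\pm$, where the sign is $+$ if $i<j$ and $-$ if $i>j$. With this sign, define three elements of $Ae_j\otimes e_iA$:
\begin{equation}\label{eq:PQ}
P=v_\pm e_j\otimes e_i,\qquad Q=e_j\otimes e_iv_\pm,\qquad \xi=\xi_a=\tfrac12(a\otimes e_i-e_j\otimes a).
\end{equation}
The matrix $P$ is concentrated in column $i$, with $P_{ki}=(v_\pm)_{kj}\otimes e_i$. The matrix $Q$ is concentrated in row $j$, with $Q_{jl}=e_j\otimes(v_\pm)_{il}$. We have
\begin{equation}\label{eq:PQrel}
Pv_\pm-v_\pm Q=0,\qquad P^0-Q^0=2\xi .
\end{equation}
Define a derivation $\partial_a\colon A\to Ae_j\otimes e_iA$ by
\begin{equation}\label{eq:def}
\begin{aligned}
&\text{for }i<j: &&\begin{cases}
\partial_a(v_-)=\xi v_--v_-(\xi+P^-),\\
\partial_a(v_+)=(\xi+P^-)v_++v_+(\xi-Q^-),
\end{cases}\\[2pt]
&\text{for }i>j: &&\begin{cases}
\partial_a(v_-)=(\xi+P^+)v_-+v_-(\xi-Q^+),\\
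\partial_a(v_+)=-(\xi-Q^+)v_++v_+\xi .
\end{cases}
\end{aligned}
\end{equation}
By Lemma \ref{lem:der}(i), this is legitimate provided that $\partial_a(v_-)$ is strictly lower and $\partial_a(v_+)$ is strictly upper triangular. For the first and last lines this is clear, since $\xi$ is diagonal. For the two middle lines, subtract $Pv_\pm-v_\pm Q=0$ to obtain
\begin{equation}\label{eq:shape}
\partial_a(v_\pm)=[v_\pm,\xi+Q^0]+v_\pm Q^\pm-P^\pm v_\pm ,
\end{equation}
which has the required shape. Lemma \ref{lem:der}(iii) now gives a polynomial biderivation with $\lr{a,-}=\partial_a$ for every arrow $a$.

Let us write out its value on two arrows $a=v_{ij}$ and $b=v_{kl}$. Subtracting only half of $Pv_\pm-v_\pm Q$ from the middle lines of \eqref{eq:def} gives
\[
\partial_a(v_\pm)=\pm\tfrac12\big((P^--P^+)v_\pm+v_\pm(Q^+-Q^-)\big)+\tfrac12\big(v_\pm P^0-Q^0v_\pm\big).
\]
Hence, if $a$ and $b$ are entries of the same matrix $v_\pm$,
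\begin{equation}\label{eq:same}
\lr{a,b}=\pm\frac{\sgn(k-i)+\sgn(l-j)}{2}\,(v_\pm)_{kj}\otimes(v_\pm)_{il}+\frac12\big(ba\otimes e_i-e_j\otimes ab\big),
\end{equation}
where $\sgn(0)=0$. The first and last lines of \eqref{eq:def} give
\begin{align}
\lr{a,b}&=\phantom{-}[\xi_a,b]-\delta_{il}\sum_{m>i}(v_-)_{km}(v_+)_{mj}\otimes e_i &&(i<j,\ k>l),\label{eq:mixed1}\\
\lr{a,b}&=-[\xi_a,b]+\delta_{jk}\sum_{m>j}e_j\otimes(v_-)_{im}(v_+)_{ml} &&(i>j,\ k<l),\label{eq:mixed2}
\end{align}
where
\[
[\xi_a,b]=\tfrac12\big(\delta_{ik}\,a\otimes b+\delta_{jl}\,b\otimes a-ba\otimes e_i-e_j\otimes ab\big).
\]

\begin{thm}\label{thm:complete}
The biderivation defined by \eqref{eq:def} is a double bracket, and it makes $\Bc(K_n)$ a Hamiltonian double quasi-Poisson algebra with multiplicative moment map $\gamma$.
\end{thm}

\begin{proof}
Note that $ab=0$ unless $j=k$, and $ba=0$ unless $i=l$. Therefore exchanging $a$ with $b$ and applying $\tau$ changes the sign of the right-hand side of \eqref{eq:same}. The same operation fixes $[\xi_a,b]$, so it turns \eqref{eq:mixed1} into the negative of \eqref{eq:mixed2}. Thus antisymmetry holds on arrows, and hence on $A$.

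For an arrow $a=v_{ij}$, substitute \eqref{eq:def} into $\partial_a(v_-)v_++v_-\partial_a(v_+)$. The terms with a factor between $v_-$ and $v_+$ cancel, leaving
\[
\partial_a(v_-v_+)=\begin{cases}
\xi\,v_-v_++v_-v_+(\xi-Q^-)&\text{if }i<j,\\
(\xi+P^+)\,v_-v_++v_-v_+\,\xi&\text{if }i>j.
\end{cases}
\]
In both cases Lemma \ref{lem:der}(ii) yields $\lr{a,\gamma}=\xi_a\gamma+\gamma\xi_a$. Both sides are derivations in $a$, so this holds for all $a\in A$ by Lemma \ref{lem:der}(i). It is the moment map identity \eqref{eq:moment}.

The quasi-Poisson property now follows from Proposition \ref{prop:criterion} below.
\end{proof}

\subsection{The monochromatic triangle}
Let $\Delta=K_3$. The double bracket of \cite[\S4.2]{FF} is determined by $\lr{v_{ij},v_{ij}}=0$ and the following values.\footnote{In the arXiv version of \cite{FF}, the last term of $\lr{v_{23},v_{32}}$ is printed with $e_3$ in place of $e_2$. Linearity over $B$ requires $e_2$, which is also what is used in \cite[Section 5]{FF}.}
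\begin{equation}\label{eq:table}
\begin{gathered}
\begin{aligned}
\lr{v_{12},v_{13}}&=\tfrac12v_{12}\otimes v_{13}, &
\lr{v_{21},v_{31}}&=-\tfrac12v_{31}\otimes v_{21},\\
\lr{v_{13},v_{23}}&=\tfrac12v_{23}\otimes v_{13}, &
\lr{v_{31},v_{32}}&=-\tfrac12v_{31}\otimes v_{32},\\
\lr{v_{12},v_{23}}&=e_2\otimes(v_{13}-\tfrac12v_{12}v_{23}), &
\lr{v_{21},v_{32}}&=(\tfrac12v_{32}v_{21}-v_{31})\otimes e_2,\\[5pt]
\lr{v_{12},v_{32}}&=\tfrac12v_{32}\otimes v_{12}, &
\lr{v_{21},v_{23}}&=-\tfrac12v_{21}\otimes v_{23},\\
\lr{v_{13},v_{32}}&=-\tfrac12e_3\otimes v_{13}v_{32}, &
\lr{v_{31},v_{23}}&=\tfrac12v_{23}v_{31}\otimes e_3,\\
\lr{v_{12},v_{31}}&=-(v_{32}+\tfrac12v_{31}v_{12})\otimes e_1, &
\lr{v_{21},v_{13}}&=e_1\otimes(v_{23}+\tfrac12v_{21}v_{13}),
\end{aligned}\\[5pt]
\begin{aligned}
\lr{v_{12},v_{21}}&=-e_2\otimes e_1-\tfrac12(e_2\otimes v_{12}v_{21}+v_{21}v_{12}\otimes e_1),\\
\lr{v_{13},v_{31}}&=-(e_3+v_{32}v_{23})\otimes e_1-\tfrac12(e_3\otimes v_{13}v_{31}+v_{31}v_{13}\otimes e_1),\\
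\lr{v_{23},v_{32}}&=-e_3\otimes e_2-\tfrac12(e_3\otimes v_{23}v_{32}+v_{32}v_{23}\otimes e_2).
\end{aligned}
\end{gathered}
\end{equation}

\begin{cor}[{\cite[Theorem 4.5]{FF}}]\label{cor:triangle}
With the double bracket \eqref{eq:table} and $\Phi=\gamma_1+\gamma_2+\gamma_3$, the algebra $\Bc(\Delta)$ is a Hamiltonian double quasi-Poisson algebra.
\end{cor}

\begin{proof}
This is the bracket of Theorem \ref{thm:complete} for $n=3$. Indeed, recalling that $(v_\pm)_{mm}=e_m$, formula \eqref{eq:same} gives $\lr{v_{ij},v_{ij}}=0$ and the first three rows of \eqref{eq:table}. In the next three rows, the left column is \eqref{eq:mixed1} and the right column is \eqref{eq:mixed2}. The last three rows are \eqref{eq:mixed1} with $(k,l)=(j,i)$.
\end{proof}

For $n=2$, the same formulas give Van den Bergh's bracket for the interval, as in \cite[Proposition 4.1]{FF}.

\section{Proof of the quasi-Poisson property in Theorem \ref{thm:complete}}\label{sec:qP}

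This section is independent of Section \ref{sec:complete}.

\subsection{Triples containing the moment map}
The first lemma holds in any $B$-algebra.

\begin{lem}\label{lem:Jacobi}
If a double bracket and an element $\Phi\in\bigoplus_se_sAe_s$ satisfy \eqref{eq:moment-s}, then $\lr{a,b,\Phi}=\lr{a,b,\Phi}_{\qP}$ for all $a,b\in A$.
\end{lem}

\begin{proof}
Fix $s$, and put $e=e_s$ and $\phi=\Phi_s$. In Sweedler's notation, write $\lr{a,b}=c'\otimes c''$ and $t=t'\otimes t''=\frac12(\phi\otimes e+e\otimes\phi)$. By \eqref{eq:moment-s} and antisymmetry, every $u\in A$ satisfies
\[
\lr{\phi,u}=ut'\otimes t''-t'\otimes t''u,\qquad
\lr{u,\phi}=t'u\otimes t''-t'\otimes ut''.
\]
Moreover $\lr{u,t'}\otimes t''=\frac12\lr{u,\phi}\otimes e$. By the Leibniz rule, the three terms of $\lr{a,b,\phi}$ are
\begin{align*}
\lr{a,\lr{b,\phi}}_L&=t'c'\otimes c''\otimes t''+\tfrac12\big(\lr{a,\phi}b\otimes e-\lr{a,\phi}\otimes be\big),\\
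\sigma\lr{b,\lr{\phi,a}}_L&=-t''\otimes c''\otimes c't'-\tfrac12\big(ea\otimes\lr{b,\phi}-e\otimes a\lr{b,\phi}\big),\\
\sigma^2\lr{\phi,\lr{a,b}}_L&=t''\otimes c''\otimes c't'-t''c'\otimes c''\otimes t'.
\end{align*}
The terms containing $c'$ cancel in the sum, because $t$ is symmetric. The two expressions in parentheses are $T_{a,b}(t\otimes e)$ and $T_{a,b}(e\otimes t)$. Hence
\[
\lr{a,b,\phi}=\tfrac12T_{a,b}(t\otimes e-e\otimes t)=\tfrac14T_{a,b}(\phi\otimes e\otimes e-e\otimes e\otimes\phi)=\lr{a,b,\phi}_{\qP}.
\]
It remains to sum over $s$.
\end{proof}

\subsection{Derivations that kill the moment map}
Let again $A=\Bc(\Upsilon)$, with $\Upsilon$ any monochromatic quiver. Let $\widehat R$ be the algebra of possibly infinite linear combinations of paths in $\overline\Upsilon$. The degree of a path is its length.

\begin{lem}\label{lem:expand}
There is a $B$-algebra homomorphism $\pi\colon A\to\widehat R$ which fixes the arrows, and
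\begin{equation}\label{eq:expand}
\pi(\gamma)=1+\sum_{i\ne j}\sgn(i-j)\,v_{ij}v_{ji}+(\text{terms of degree}\geq3).
\end{equation}
\end{lem}

\begin{proof}
We look for $X\in\widehat R$ with no term of degree $0$ such that $(1+X^+)(1+X^0)(1+X^-)=v_-v_+$. This equation can be written as
\[
X=(v_-v_+-1)-X^+X^0-X^+X^--X^0X^--X^+X^0X^-,
\]
so it can be solved recursively, one degree at a time. Since $1+X^0$ is invertible in $\widehat R$, we can define $\pi$ by $w_\pm\mapsto1+X^\pm$ and $\gamma\mapsto1+X^0$. The degree $1$ part of $X$ is $(v_--1)+(v_+-1)$, which has zero diagonal. Its degree $2$ part is therefore $(v_--1)(v_+-1)-(v_+-1)(v_--1)$, whose diagonal is the sum in \eqref{eq:expand}.
\end{proof}

In particular $R$ is a subalgebra of $A$. Let $\widehat R_r$ be the space of possibly infinite linear combinations of \emph{monomials} $p_1\otimes\dots\otimes p_r$, where the $p_m$ are paths. The degree of a monomial is its total length. The outer structure makes $\widehat R_r$ a bimodule over $\widehat R$, and hence over $A$. The bimodule map $\pi^{\otimes r}\colon A^{\otimes r}\to\widehat R_r$ is injective on $R^{\otimes r}$.

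\begin{lem}\label{lem:rigid}
Let $r\geq2$. If a derivation $D\colon A\to\widehat R_r$ satisfies $D(\gamma)=0$, then $D=0$.
\end{lem}

\begin{proof}
Suppose that $D\neq0$. By Lemma \ref{lem:der}(i), $D$ is nonzero on some arrow. Let $d$ be the least degree occurring in any $D(v_{ij})$, and let $D_{ij}$ be the degree $d$ part of $D(v_{ij})$.

A path of length $m$ is sent by $D$ to terms of degree at least $d+m-1$. Thus $D|_R$ extends term by term to a derivation $\widehat D\colon\widehat R\to\widehat R_r$. The derivations $D$ and $\widehat D\circ\pi$ agree on arrows, so they are equal, and $\widehat D(\pi(\gamma))=0$. By \eqref{eq:expand}, the degree $d+1$ part of this equation is
\begin{equation}\label{eq:lowest}
\sum_{k\neq l}\sgn(k-l)\big(D_{kl}\,v_{lk}+v_{kl}\,D_{lk}\big)=0 .
\end{equation}

Among the monomials occurring in the various $D_{kl}$, choose $p_1\otimes\dots\otimes p_r$ with $p_1$ as long as possible, and say that it occurs in $D_{ji}$. Then $p_1=e_jp_1$, so $v_{ij}p_1\otimes p_2\otimes\dots\otimes p_r$ is a monomial occurring in $v_{ij}D_{ji}$. It occurs in no other $v_{kl}D_{lk}$, because its first factor has $v_{ij}$ as leftmost arrow. It occurs in no $D_{kl}v_{lk}$, because $r\geq2$: right multiplication does not change first factors, and these are no longer than $p_1$. This contradicts \eqref{eq:lowest}.
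\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:criterion}
Let $\Upsilon$ be monochromatic. A polynomial double bracket on $\Bc(\Upsilon)$ that satisfies the moment map identity \eqref{eq:moment} with $\Phi=\gamma$ is quasi-Poisson. Moreover, there is at most one such bracket.
\end{prop}

\begin{proof}
Consider the triple bracket $J(a,b,c)=\lr{a,b,c}-\lr{a,b,c}_{\qP}$. For fixed $a$ and $b$, the derivation $\pi^{\otimes3}J(a,b,-)$ kills $\gamma$ by Lemma \ref{lem:Jacobi}, so it is zero by Lemma \ref{lem:rigid}. If $a,b,c$ are arrows, then $J(a,b,c)$ lies in $R^{\otimes3}$, on which $\pi^{\otimes3}$ is injective. Hence $J$ vanishes on arrows, and so $J=0$.

If $\lr{-,-}'$ is a second such bracket, the derivation $\lr{a,-}-\lr{a,-}'$ kills $\gamma$. The same argument with $r=2$ shows that the two brackets coincide.
\end{proof}

This completes the proofs of Theorem \ref{thm:complete} and Corollary \ref{cor:triangle}.

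\begin{rem}
By uniqueness, every term in \eqref{eq:table}, including the linear ones, is forced by the moment map. For $n\geq4$, formula \eqref{eq:same} gives $\lr{v_{13},v_{24}}=v_{23}\otimes v_{14}$. The candidate brackets for $K_n$ studied in \cite[\S5.1]{FF} are polynomial and vanish on pairs of arrows without a common vertex. Therefore none of them has moment map $\gamma$ when $n\geq4$.
\end{rem}

\section{The Conjecture for arbitrary colored quivers}\label{sec:general}

\subsection{Monochromatic quivers}

\begin{thm}\label{thm:mono}
For every monochromatic quiver $\Upsilon$, the algebra $\Bc(\Upsilon)$ has a unique polynomial double quasi-Poisson bracket with multiplicative moment map $\gamma$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion}, it suffices to construct a polynomial double bracket satisfying \eqref{eq:moment}. The parts of $I$ cut each matrix into blocks. Write $Z=Z^\downarrow+Z^\square+Z^\uparrow$ for the decomposition into strictly block lower triangular, block diagonal, and strictly block upper triangular parts.

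For an arrow $a=v_{ij}$, define $P,Q,\xi$ by \eqref{eq:PQ}, and put
\[
\eta=\xi+(P^\square-Q^\square)^+,\qquad \zeta=\xi+(P^\square-Q^\square)^- .
\]
Both are block diagonal with diagonal part $\xi$; the first is upper and the second is lower triangular. By \eqref{eq:PQrel}, $\eta+\zeta=P^\square-Q^\square$. In place of \eqref{eq:def}, set
\[
\begin{aligned}
&\text{for }i<j: &&\begin{cases}
\partial_a(v_-)=\eta v_--v_-(\eta+P^\downarrow),\\
\partial_a(v_+)=(\eta+P^\downarrow)v_++v_+(\zeta-Q^\downarrow),
\end{cases}\\[2pt]
&\text{for }i>j: &&\begin{cases}
\partial_a(v_-)=(\eta+P^\uparrow)v_-+v_-(\zeta-Q^\uparrow),\\
\partial_a(v_+)=-(\zeta-Q^\uparrow)v_++v_+\zeta .
\end{cases}
\end{aligned}
\]
As in \eqref{eq:shape}, the two middle lines equal
\[
[v_+,\zeta+Q^\square]+v_+Q^\uparrow-P^\uparrow v_+\qquad\text{and}\qquad
[v_-,\zeta+Q^\square]+v_-Q^\downarrow-P^\downarrow v_- .
\]
Since $v_\pm-1$ is strictly block triangular, in all cases $\partial_a(v_-)$ is strictly block lower and $\partial_a(v_+)$ is strictly block upper triangular. Their nonzero entries thus sit at the positions of arrows, and Lemma \ref{lem:der} provides a polynomial biderivation with $\lr{a,-}=\partial_a$. We have
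\[
\partial_a(v_-v_+)=\begin{cases}
\eta\,v_-v_++v_-v_+(\zeta-Q^\downarrow)&\text{if }i<j,\\
(\eta+P^\uparrow)\,v_-v_++v_-v_+\,\zeta&\text{if }i>j.
\end{cases}
\]
By Lemma \ref{lem:der}(ii), $\lr{a,\gamma}=\xi_a\gamma+\gamma\xi_a$ for all arrows $a$, and hence for all $a\in A$.

It remains to prove antisymmetry. Put $S(a,b)=\pi^{\otimes2}\big(\lr{a,b}+\tau\lr{b,a}\big)$. This is a derivation in $b$, and $S(a,b)=\tau S(b,a)$. The identity just proved gives
\[
\lr{\gamma,\gamma}=\frac12\sum_s\big(\gamma_s^2\otimes e_s-e_s\otimes\gamma_s^2\big),
\]
so $S(\gamma,\gamma)=0$. Lemma \ref{lem:rigid} yields $S(\gamma,a)=0$ for all $a$. Then $S(a,\gamma)=0$, and a second application of Lemma \ref{lem:rigid} yields $S=0$. As the biderivation is polynomial, it is antisymmetric on arrows, and therefore on $A$.
\end{proof}

\subsection{Colored quivers}\label{ss:fusion}
We pass to several colors in the same way as \cite[Lemma 3.11]{FF}, by means of the fusion theorem (\cite[Theorems 5.3.1 and 5.3.2]{VdB}; in full generality, \cite[Theorems 2.14 and 2.15]{F}). It states that fusing two idempotents $e_s,e_t$ of a Hamiltonian double quasi-Poisson algebra produces another such algebra. The new moment map has component $\Phi_s\Phi_t$ at the fused idempotent, and its other components are unchanged. For an algebra presented by a quiver with relations, fusion identifies the vertices $s$ and $t$ and keeps the arrows and relations.

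\begin{cor}\label{cor:conj}
Conjecture \ref{conj} holds for every colored quiver.
\end{cor}

\begin{proof}
By Theorem \ref{thm:mono}, the product $\prod_c\Bc(\Upsilon_c)$ is a Hamiltonian double quasi-Poisson algebra, with zero bracket between different factors. For each vertex $s$ of $\Upsilon$, fuse the copies of $e_s$ in the chosen order of the colors at $s$. The resulting algebra is $\Bc(\Upsilon)$, and its moment map has components $\prod_c\gamma_{c,s}$.
\end{proof}

\begin{rem}
The consequences of the conjecture drawn in \cite{FF} are now unconditional. For $q\in B^\times$, the fission algebra $\Fc^q(\Upsilon)=\Bc(\Upsilon)/(\Phi-q)$ has an $H_0$-Poisson structure by \cite[Proposition 5.1.5]{VdB}. When $\kk$ is algebraically closed, this induces a Poisson bracket on each colored multiplicative quiver variety by \cite[Theorem 4.5]{CB}. We do not address here the nondegeneracy of the double bracket, or its comparison with the two-form of \cite{B14,B15}.
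\end{rem}

\end{document}
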